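\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\diamond$\medskip}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\repdim}{repdim}
\newcommand{\md}{{\rm mod}\,}
\newcommand{\stmod}{\underline{{\rm mod}}\,}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{{\sc On the representation dimension of complete intersections
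and simple curve singularities}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Representation dimension at most 2 characterizes finite representation
type. The algebras of representation dimension 3 include many wild
ones, and no general description of them is known. We give a
description for Artinian complete intersections over an algebraically
closed field of any characteristic. Such a local algebra has
representation dimension at most 3 if and only if it is a factor
algebra of a simple plane curve singularity, that is, one of type $A$,
$D$ or $E$. The algebras $k[x,y]/(x^2,y^n)$ treated by Holm and Hu belong
to type $A$. Our generator-cogenerators are built from stable sheaves
on a resolution of the singularity. In particular, $k[x,y]/(x^m,y^n)$
with $m,n\ge2$ has representation dimension 3 if $1/m+1/n>1/2$, and 4
otherwise.
\end{abstract}

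\section{Introduction}

M.\,Auslander \cite{Aus} introduced the representation dimension and
proved that the values at most 2 single out the algebras of finite
representation type. The invariant is finite by a theorem of O.\,Iyama
\cite{Iy}, and R.\,Rouquier \cite{Rou} showed that it takes arbitrarily
large values. The first class beyond finite type is thus the class of
algebras of representation dimension 3. According to a recent
preprint of Chen, Chen, Wen and Xia \cite{CCWX}, it contains all
representation-infinite tame algebras. It also contains many wild
algebras, and one would like to know what distinguishes these from
the others.

With group algebras of rank 2 in mind, T.\,Holm and W.\,Hu \cite{HH}
proposed the algebras $k[x,y]/(x^m,y^n)$ as a test case. For $m=2$ they
obtained the value 3 from an explicit list of modules. Later work
gave general bounds. An Artinian complete intersection of embedding
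dimension $r\ge1$ has representation dimension at least $r+1$, see
\cite{BIKO}, and a truncated polynomial algebra in $r$ variables has
representation dimension at most $2r$, see \cite{BO}. For $r=2$ these
bounds do not decide whether the value is 3.

In this paper we decide this for every Artinian complete intersection.
Throughout, $k$ is an algebraically closed field of arbitrary
characteristic, $S=k[[x,y]]$, and $\m$ is the maximal ideal of $S$. We
call the ideals
$$\m^4\qquad\mbox{and}\qquad (u,v^2)^3,\quad\mbox{where }\m=(u,v),$$
{\em critical}. An element $h\in\m$ is {\em simple}, and $S/(h)$ is a
{\em simple plane curve singularity}, if $h$ is reduced and lies in no
critical ideal. Smooth curves are included. In characteristic 0 the
normal forms are
$$A_n:\ x^2+y^{n+1},\qquad D_n:\ x^2y+y^{n-1},$$
$$E_6:\ x^3+y^4,\qquad E_7:\ x^3+xy^3,\qquad E_8:\ x^3+y^5.$$
In every characteristic the simple singularities are the plane curve
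singularities of finite Cohen--Macaulay type \cite{GK}, \cite{KS}.

\begin{Theorem}\label{main}
Let $\Lambda=k[[x_1,\ldots,x_r]]/(f_1,\ldots,f_r)$ be a
finite-dimensional local algebra. The following are equivalent.
\begin{itemize}
\item[(a)] $\repdim\Lambda\le3$.
\item[(b)] The stable category $\stmod\Lambda$ has dimension at most 1
in the sense of Rouquier.
\item[(c)] $\Lambda\cong S/I$ for an ideal $I$ contained in no critical
ideal.
\item[(d)] $\Lambda$ is a factor algebra of a simple plane curve
singularity.
\end{itemize}
\end{Theorem}

So for these algebras, representation dimension 3 reflects finite type
one Krull dimension higher. A single simple equation suffices, and
the second equation is arbitrary. For truncated polynomial algebras
we get the exact value.

\begin{Corollary}\label{cor}
Let $2\le m\le n$. Then $k[x,y]/(x^m,y^n)$ has representation dimension
3 if $m=2$ or $(m,n)\in\{(3,3),(3,4),(3,5)\}$, and 4 in all other cases.
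\end{Corollary}

This covers the modular group algebras of all abelian $p$-groups of
rank 2. The theorem of \cite{HH} holds over every field, whereas we
only treat algebraically closed fields. Outside Corollary \ref{cor} we
do not determine the representation dimension when it exceeds 3.

The main implication is (c)$\Rightarrow$(a). We write
$\Lambda=S/(f,h)$ with $h$ simple, and present $\Lambda$-modules as
cokernels of factorizations of $h$, in the sense of Eisenbud
\cite{Eis}, on the curve $f=0$. We then pull these back along the
classical canonical resolution of the double plane $z^2=h$ \cite{BPV}.
Since this resolution is crepant, there are no second extensions from
later to earlier Harder--Narasimhan factors. Universal extensions then
assemble finitely many factors into the required module.

Several ingredients have well-known models. Pulling modules back to a
resolution goes back to the McKay correspondence, see \cite{AV}. The
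vanishing just mentioned is the kind that makes Harder--Narasimhan
strata smooth in \cite{AB}, and our use of universal extensions follows
Dlab and Ringel \cite{DR}. Endomorphism rings of finite global
dimension over curve singularities were constructed from chains of
overrings by Leuschke \cite{Leu}. Our lower bound combines Oppermann's
idea of using families of modules \cite{Op} with the Koszul objects of
\cite{BIKO}.

Section \ref{Sec-method} sets up the tools for upper and lower bounds.
The theorem and its corollary are proved in Section \ref{Sec-proof}.


\section{Bounding representation dimensions}\label{Sec-method}

The {\em representation dimension} of a finite-dimensional algebra
$\Lambda$ is the least global dimension of $\End_\Lambda(M)$, where $M$
runs through the generator-cogenerators in $\md\Lambda$. As usual,
$\add M$ consists of the direct summands of finite sums of copies of
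$M$.

Let $\cX$ be a full subcategory of an abelian category, closed under
finite sums and summands. We say that $M\in\cX$ {\em coresolves} $\cX$
if every $X\in\cX$ admits an exact sequence
$$0\to X\to M^0\to M^1\to0\qquad(M^0,M^1\in\add M)$$
with the following property:

\medskip
(*) Every morphism $X\to M$ factors through $X\to M^0$.
\medskip

If such an $M$ exists, we call $\cX$ {\em coresolved}. For example,
$\add M$ is always coresolved by $M$.

Suppose that $M$ coresolves $\cX$. Then {\em any} morphism $i:X\to Q$
with $X\in\cX$, $Q\in\add M$ and property (*) is injective with cokernel
in $\add M$. Indeed, $X\to M^0$ factors through $i$, and the pushout of
these two maps is isomorphic both to $Q\oplus M^1$ and to
$M^0\oplus\cok i$.

\begin{Lemma}[Auslander]\label{aus}
If $\Lambda$ is selfinjective and $\md\Lambda$ is coresolved, then
$\repdim\Lambda\le3$.
\end{Lemma}

\begin{proof}
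Let $M$ coresolve $\md\Lambda$. The sequence for $X=\Lambda$ splits, so
$M$ is a generator-cogenerator. Every finitely generated
$\End(M)$-module has a projective presentation obtained by applying
$\Hom(-,M)$ to a map in $\add M$. If $X$ is the cokernel of this map,
the second syzygy is $\Hom(X,M)$. It has projective dimension at most 1
by (*).
\end{proof}

We write $\cX*\cY$ for the category of objects $F$ which admit an exact
sequence $0\to F'\to F\to F''\to0$ with $F'\in\cX$ and $F''\in\cY$. If
$\Hom(\cX,\cY)=0$, this sequence is functorial in $F$, and $\cX*\cY$ is
again closed under summands.

\begin{Lemma}\label{glue}
Let $\cX$ and $\cY$ be coresolved subcategories of an $S$-linear abelian
category whose $\Hom$ and $\Ext^1$ groups are finitely generated over
$S$. If
$$\Hom(\cX,\cY)=0\qquad\mbox{and}\qquad\Ext^2(\cY,\cX)=0,$$
then $\cX*\cY$ is coresolved.
\end{Lemma}

\begin{proof}
Let $M$ coresolve $\cX$ and let $N$ coresolve $\cY$. Call
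$F\in\cX*\cY$ {\em full} if the connecting map
$\Hom(N,F'')\to\Ext^1(N,F')$ is onto.

(1) {\em If $F$ is full and $G\in\cX*\cY$, then every $u:G'\to F'$
extends to $G\to F$.} Take a coresolution $0\to G''\to N^0\to N^1\to0$.
Since $\Ext^2(N^1,F')=0$, the map $\Ext^1(N^0,F')\to\Ext^1(G'',F')$ is
onto. Hence so is $\Hom(G'',F'')\to\Ext^1(G'',F')$. The pushout of the
extension $G$ along $u$ is therefore a pullback of the extension $F$,
which proves the claim.

(2) Generators of $\Ext^1(N,M)$ define a full object $T$ with $T'=M$ and
$T''\in\add N$. Put $W=T\oplus N$, which is full as well. Given
$F\in\cX*\cY$, generators of $\Hom(F,W)$ define a map $j:F\to Q=W^n$
through which every map $F\to W$ factors.

Every map $F'\to M$ extends to $F\to T$ by (1), so it factors through
$j':F'\to Q'$. Every map $F''\to N$ gives a map $F\to N$, so it factors
through $j'':F''\to Q''$. Thus $j'$ and $j''$ are injective, with
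cokernels $C'\in\add M$ and $C''\in\add N$. Consequently $j$ is
injective, and its cokernel fits into $0\to C'\to C\to C''\to0$.

(3) It remains to show that $C\in\add W$. As $\Ext^2(N,F')=0$, the map
$\Ext^1(N,Q')\to\Ext^1(N,C')$ is onto. Since $Q$ is full, so is $C$.
Apply (2) to $C$ to get $i:C\to Q_1$ with $Q_1\in\add W$. Both $i'$ and
$i''$ are split monomorphisms. By (1), a retraction of $i'$ extends to
$q:Q_1\to C$. Now $1-qi$ vanishes on $C'$, so it factors through
$C\to C''$. This last map factors through $i$, because $i''$ splits.
Hence $i$ is a split monomorphism.
\end{proof}

We turn to lower bounds. For an object $G$ of a triangulated category,
let $\langle G\rangle_n$ consist of the summands of objects built from
finite sums of shifts of $G$ by at most $n-1$ extensions. The
{\em dimension} of the category is the least $d$ such that the category
equals $\langle G\rangle_{d+1}$ for some $G$. We use four known facts.

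\begin{itemize}
\item[(L1)] If $\Lambda$ is selfinjective and not semisimple, then
$\repdim\Lambda\ge\dim\stmod\Lambda+2$ (\cite{Rou}, Proposition 3.7).
\item[(L2)] If $\Lambda$ is an Artinian local complete intersection of
embedding dimension $r$, then $\dim\stmod\Lambda\ge r-1$ (\cite{BIKO},
Corollary 5.10).
\item[(L3)] Let $\theta$ and $\alpha$ be composable morphisms, both
killed by $\Hom(G,-[n])$ for $n\gg0$. If $\Hom(V,(\alpha\theta)[n])\ne0$
for infinitely many $n\ge0$, then $V\notin\langle G\rangle_2$ (the Ghost
Lemma in \cite{BIKO}, Section 3).
\item[(L4)] Let $R$ be the quotient of a regular ring of finite Krull
dimension by a regular sequence of length two. There are cohomology
operators $\xi_1,\xi_2$ of degree 2 acting centrally on the bounded
derived category of $R$. For finitely generated modules $X,X'$, the
module $\Ext_R^*(X,X')$ is finitely generated over $R[\xi_1,\xi_2]$
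(\cite{Gul}, \cite{AS}).
\end{itemize}


\section{Proof of the main theorem}\label{Sec-proof}

We begin by choosing good equations.

\begin{Lemma}\label{equations}
Let $I\subset S$ be an $\m$-primary ideal with two generators which lies
in no critical ideal. Then $I=(f,h)$ with $f$ reduced and $h$ simple.
\end{Lemma}

\begin{proof}
We claim that some element of least order in $I$ lies in no critical
ideal. Suppose not. Then the least order is 3. Take $h\in I$ of order 3,
say $h\in\mathfrak a=(u,v^2)^3$. Its initial form is a multiple of
$u^3$, and this form determines $\mathfrak a$ because
$(u,v^2)=(u)+\m^2$. So $h+g\in\mathfrak a$ for all $g\in I\cap\m^4$,
that is, $I\cap\m^4\subseteq\mathfrak a$. If $g\in I$ has order 3, its
initial form is a cube $\ell^3$. From $vg\in\mathfrak a$ we see that
$\ell$ is a multiple of $u$. Hence $g-ch\in\m^4$ for some $c\in k$, and
$g\in\mathfrak a$. Thus $I\subseteq\mathfrak a$, a contradiction.

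An element of least order is not in $\m I$. So $I=(f,h)$ with $h$ in no
critical ideal. Choose $n\ge6$ with $\m^n\subseteq\m I$. Changing $f$
and $h$ modulo $\m^n$ preserves both properties, so it suffices to find
a reduced element in $g+\m^n$ for any nonzero $g\in\m$.

Choose coordinates with $x\nmid g$. After adding $x^ny$ if necessary,
$\partial g/\partial y\ne0$. A repeated prime factor of $g+cx^n$ divides
$\partial g/\partial y$, and each prime divides $g+cx^n$ for at most one
$c\in k$. So $g+cx^n$ is reduced for almost all $c$.
\end{proof}

A {\em factorization of $h$ over $S$} is a pair $N=(N_0,N_1)$ of finitely
generated $S$-modules with maps $a:N_1\to N_0$ and $b:N_0\to N_1$ such
that $ab$ and $ba$ are multiplication by $h$. Morphisms are pairs of maps
commuting with $a$ and $b$. Let $\cL(f,h)$ be the full subcategory where
$N_0$ and $N_1$ are killed by $f$ and have no nonzero submodules of finite
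length. The upper bound will follow from the next result, which we
prove in parts (I)--(III).

\begin{Proposition}\label{curve}
Let $f\in\m$ be reduced, and let $h$ be a unit or a simple element
coprime to $f$. Then $\cL(f,h)$ is coresolved.
\end{Proposition}

\noindent{\bf (I) Factorizations on a surface.}
Let $\pi:Y\to{\rm Spec}\,S$ be a composition of blow-ups of closed
points. Let $E_1,\ldots,E_t$ be the exceptional curves, $E$ their union
and $K$ the relative canonical divisor. The intersection form on
$\bigoplus\mathbb ZE_j$ is negative definite. Coherent sheaves on $Y$
have no cohomology above degree 1. Both $\cO=\cO_Y$ and $\cO(K)$ have
$H^0=S$ and $H^1=0$.

The following is the canonical resolution of \cite{BPV}. We include the
argument since the characteristic is arbitrary.

\begin{Lemma}\label{canonical}
If $h$ is simple, there is such a $\pi$ with ${\rm div}(h)=B+2K$ on $Y$,
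where $B$ is a regular, possibly disconnected, curve.
\end{Lemma}

\begin{proof}
Substituting $u=u'v$ shows that an element of order 3 lies in a critical
ideal if and only if its strict transform has a triple point.

Start with $B={\rm div}(h)$. As long as $B$ has a singular point, of
multiplicity $m\in\{2,3\}$, blow it up. If $D$ is the new exceptional
curve and $\widetilde B$ the strict transform, replace $B$ by
$B'=\widetilde B+(m-2)D$. This preserves the equation
${\rm div}(h)=B+2K$.

The curve $B'$ is reduced, and $\widetilde B$ has multiplicity at most 2
along $D$. If $B'$ were not simple at some $p\in D$, it would have
multiplicity 3 at $p$ and at a point infinitely near to $p$. Then
$\widetilde B$ would be double at both points and $D$ would pass through
both. This gives $4\le\widetilde B\cdot D=m$, which is impossible. So the
process can be continued.

If it did not stop, there would be an infinite chain of infinitely near
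centres. By embedded resolution of curves, $B$ would have a node at some
member of the chain. But above a node $B'$ is regular.
\end{proof}

We use two kinds of maps $\pi$. In both,
${\rm div}(h)=B+Z_0+Z_1$ with $B$ regular or empty.

\begin{center}
\begin{tabular}{c|c|c|c|c}
Case & $h$ & $\pi$ & $Z_0$ & $Z_1$\\ \hline
(A) & simple, of order 2 or 3 & as in Lemma \ref{canonical} & $K$ & $K$\\
\hline
(B) & of order 1 & one blow-up & $0$ & $K$\\
    & a unit & one blow-up & $0$ & $0$
\end{tabular}
\end{center}

In case (B) we have $K=E$, and $E$ is not a component of $B$.

A {\em factorization on $Y$} is a pair $F=(F_0,F_1)$ of coherent sheaves
with maps
$$a:F_1\to F_0(-Z_0),\qquad b:F_0\to F_1(-Z_1),$$
both of whose composites are multiplication by the section $h$ of
$\cO(-Z_0-Z_1)$. This section has divisor $B$. Factorizations on $Y$
form an abelian category, with autoequivalences
$$\sigma F=(F_1(-Z_1),F_0(-Z_0)),\qquad \nu F=\sigma F\otimes\cO(K).$$
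The functors $F\mapsto F_i$ have exact left adjoints
$$L_0H=(H,H(Z_1)),\qquad L_1H=(H(Z_0),H),$$
where $(a,b)=(h,1)$ for $L_0$ and $(a,b)=(1,h)$ for $L_1$. Computing the
kernel of the sum of the counits componentwise gives an exact sequence
\begin{equation}\label{standard}
0\to\sigma^{-1}F\to L_0F_0\oplus L_1F_1\to F\to0.
\end{equation}

Put $P=L_0\cO\oplus L_1\cO$. Factorizations are the coherent modules over
the order $\cA={\cal E}nd(P)$, and $\Ext$ groups are taken over $\cA$.
If $w$ is a local equation of $B$, then locally
$$\cA\cong\begin{pmatrix}\cO&\cO\\ w\cO&\cO\end{pmatrix},
\qquad\mbox{with normal regular element }
z=\begin{pmatrix}0&1\\ w&0\end{pmatrix}.$$
Since $\cA/z\cA=\cO_B\times\cO_B$ is regular, the stalks of $\cA$ have
global dimension at most 2. The trace form identifies
${\cal H}om_\cO(\cA,\cO)$ with the bimodule $z^{-1}\cA$, and tensoring
with this bimodule is $\sigma$. Hence the $\cO(K)$-dual of
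$R{\cal H}om_\cA(F,G)$ is $R{\cal H}om_\cA(G,\nu F)$.

Call $F$ {\em exceptional} if it is supported on $E$. If $F$ or $G$ is
exceptional, the groups $\Ext^i(F,G)$ are finite-dimensional. In that
case Grothendieck duality for $\pi$ and local duality over $S$ give
\begin{equation}\label{serre}
\Ext^i(F,G)\cong\Hom_k(\Ext^{2-i}(G,\nu F),k).
\end{equation}

For exceptional $F$, let $[F_i]\in\bigoplus\mathbb ZE_j$ be the cycle of
generic lengths of $F_i$, and put $[F]=[F_0]+[F_1]$. We write $\hom$ and
$\ext^i$ for dimensions over $k$, and
$\chi(F,G)=\sum(-1)^i\ext^i(F,G)$.

\begin{Lemma}\label{euler}
For exceptional $F$ and $G$ we have
$\chi(F,G)+\chi(G,F)=-\frac12[F]\cdot[G]$.
\end{Lemma}

\begin{proof}
The Euler form of two sheaves supported on $E$ is minus the intersection
number of their cycles. So (\ref{standard}) gives
\begin{equation}\label{first}
\chi(F,G)+\chi(F,\sigma G)=-[F_0]\cdot[G_0]-[F_1]\cdot[G_1].
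\end{equation}
Put $\Delta(F)=[F_0]-[F_1]=\sum\Delta_j(F)E_j$. Only components of $B$
occur here. We claim that
\begin{equation}\label{second}
\chi(F,\nu G)-\chi(F,\sigma G)
=-\sum_{E_j\subseteq B}(K\cdot E_j)\,\Delta_j(F)\Delta_j(G).
\end{equation}
Both sides are additive in $G$, so we may assume that $G_0$ and $G_1$ are
$\cO_{E_j}$-modules for one $j$. As $E_j\cong\mathbb P^1$, the left side
is then $(K\cdot E_j)\,\chi(F,\sigma G|_p)$, where $\sigma G|_p$ is the
fibre at a general point $p\in E_j$.

If $E_j\not\subseteq B$, factorizations near $p$ are just sheaves. The
number is then zero, because $F$ has rank zero. If $E_j\subseteq B$,
then near $p$ the object $F$ is filtered by copies of $(\cO_{E_j},0)$ and
$(0,\cO_{E_j})$. These have the local projective resolutions
$L_1\cO\to L_0\cO$ and $L_0\cO\to L_1\cO$. Hence
$$\chi(F,(k(p),0))=\Delta_j(F),\qquad\chi(F,(0,k(p)))=-\Delta_j(F).$$
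Since $\sigma$ exchanges the two components, (\ref{second}) follows.

If $E_j\subseteq B$, we are in case (A). The components of $B$ are
disjoint, so $-2K\cdot E_j=B\cdot E_j=E_j^2$, and the right side of
(\ref{second}) equals $\frac12\Delta(F)\cdot\Delta(G)$. Now add
(\ref{first}) and (\ref{second}), and use $\chi(F,\nu G)=\chi(G,F)$.
\end{proof}

\noindent{\bf (II) Stable factorizations.}
Fix positive real numbers $\rho_1,\ldots,\rho_t$ which are linearly
independent over $\mathbb Q$. For exceptional $F$ with $[F]=\sum n_jE_j$
put
$$\rho(F)=\sum n_j\rho_j,\qquad d(F)=\chi(Y,F_0)+\chi(Y,F_1).$$
Both functions are additive, and $d$ is positive on nonzero objects of
finite length. Call $F$ {\em pure} if it has no nonzero subobject of
finite length. A nonzero pure exceptional $F$ has {\em slope}
$\mu(F)=d(F)/\rho(F)$. It is {\em semistable} if no nonzero subobject has
larger slope, and {\em stable} if all proper nonzero subobjects have
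smaller slope.

On the subobjects of a given $F$, the function $d$ is bounded above and
$\rho$ takes finitely many values. So the usual arguments (\cite{HL},
Sections 1.3 and 1.5) apply. Every pure exceptional object has a
Harder--Narasimhan filtration, with semistable factors of decreasing
slopes. The semistable objects of slope $\mu$, together with $0$, form an
extension-closed abelian length category $\cS_\mu$ whose simple objects
are the stable ones. Moreover $\Hom(\cS_\mu,\cS_{\mu'})=0$ for
$\mu>\mu'$, and stable objects have endomorphism ring $k$.

In case (A) we have $\nu F=(F_1,F_0)$, so $\nu$ is an involution which
preserves slopes. In case (B) we have $[F_0]=[F_1]=nE$ for some $n$, and
$$d(\nu F)=d(F)+n(2K-Z_1)\cdot E.$$
Here $\nu$ lowers all slopes by the same positive constant. In both
cases (\ref{serre}) yields
\begin{equation}\label{vanish}
\Ext^2(\cS_{\mu'},\cS_\mu)=0\qquad\mbox{for }\mu>\mu'.
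\end{equation}

\begin{Lemma}\label{finite}
A bounded interval contains only finitely many $\mu$ with $\cS_\mu\ne0$.
For $\mu\ne0$, the category $\cS_\mu$ has only finitely many
indecomposable objects up to isomorphism.
\end{Lemma}

\begin{proof}
If $F$ is stable, then $\hom(F,F)=1$ and
$\ext^2(F,F)=\hom(F,\nu F)\le1$. So $-[F]^2\le8$ by Lemma \ref{euler}.
This leaves finitely many cycles $[F]$. As $d(F)$ is an integer, the
first statement follows.

Let $F$ and $G$ be stable of slope $\mu\ne0$. By the choice of the
$\rho_j$, the cycles $[F]$ and $[G]$ are positive multiples of each
other. Thus $[F]\cdot[G]<0$, and Lemma \ref{euler} and (\ref{serre}) give
\begin{equation}\label{ineq}
\begin{split}
\ext^1(F,G)+\ext^1(G,F)<{}&\hom(F,G)+\hom(G,F)\\
&+\hom(G,\nu F)+\hom(F,\nu G).
\end{split}
\end{equation}

(1) In case (B) the last two terms vanish. Hence $G\cong F$ and
$\Ext^1(F,F)=0$, so $\cS_\mu=\add F$.

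(2) In case (A), inequality (\ref{ineq}) forces $G\cong F$ or
$G\cong\nu F$. Suppose that $\nu F\not\cong F$. Taking $G=F$ gives
$\Ext^1(F,F)=0$. For $G=\nu F$ the two terms on the left are equal and
the right side is 2, so both terms vanish. Hence
$\cS_\mu=\add(F\oplus\nu F)$.

(3) Suppose finally that $\nu F\cong F$. Then $F$ is the only simple
object of $\cS_\mu$, and $\ext^1(F,F)\le1$ by (\ref{ineq}). In such a
length category every indecomposable object is uniserial and is
determined by its length \cite{Gab}. Let $U$ be indecomposable of length
$n$. Then $\nu U\cong U$ and $\hom(U,U)\le n$, so $\chi(U,U)\le2n$. Lemma
\ref{euler} gives $-n^2[F]^2\le8n$, and $n$ is bounded.
\end{proof}

\noindent{\bf (III) Construction of a coresolving object.}
Let $f$ and $h$ be as in Proposition \ref{curve}, and let $C\subset Y$ be
the strict transform of the curve $f=0$. Let $\cB$ be the category of
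factorizations on $Y$ whose components are $\cO_C$-modules without nonzero
subsheaves of finite length.

The curve $C$ is finite over $S$, so it is the disjoint union of complete
local curves, one for each $p\in C\cap E$. If $f_p$ and $h_p$ are
equations of $C$ and $B$ in $\widehat\cO_{Y,p}\cong S$, we obtain an exact
equivalence
\begin{equation}\label{local}
\cB\simeq\prod_{p\in C\cap E}\cL(f_p,h_p).
\end{equation}
Each $f_p$ is reduced and coprime to $h_p$, and each $h_p$ is a unit or
has order 1.

\begin{Lemma}\label{descent}
In cases (A) and (B), if $\cB$ is coresolved, then so is $\cL(f,h)$.
\end{Lemma}

\begin{proof}
(1) {\em The object $W$.} Put $\beta=\max_j(C\cdot E_j)/\rho_j$, and let
$\mu_1>\cdots>\mu_s$ be the slopes in $[-\beta,0)$ with
$\cS_{\mu_i}\ne0$. By Lemma \ref{finite} there are finitely many, and
each $\cS_{\mu_i}$ is coresolved. An exceptional $A$ has no nonzero maps
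to $\cB=\nu\cB$, so also $\Ext^2(\cB,A)=0$ by (\ref{serre}). Using
(\ref{vanish}) and Lemma \ref{glue} repeatedly, we find an object $W$
which coresolves
$$\cC=\cS_{\mu_1}*\cdots*\cS_{\mu_s}*\cB .$$

(2) {\em Global sections.} Since $Z_0$ and $Z_1$ are effective,
$\Gamma F=(H^0(F_0),H^0(F_1))$ is a factorization of $h$ over $S$ for
every factorization $F$ on $Y$. The components of $P$ are sums of copies
of $\cO$ and $\cO(K)$. Hence every quotient $F$ of some $P^n$ satisfies
$H^1(F_0)=H^1(F_1)=0$. If such a quotient is exceptional and nonzero,
it follows that $d(F)>0$.

As $\Hom(P,F)=H^0(F_0)\oplus H^0(F_1)$, we conclude that $\Gamma$ vanishes
on $\cS_\mu$ for $\mu\le0$. So $\Gamma W$ embeds in the sections of an
object of $\cB$, and $\Gamma W\in\cL(f,h)$. We will show that $\Gamma W$
coresolves $\cL(f,h)$.

(3) {\em Pulling back.} Let $N\in\cL(f,h)$. The objects $\Gamma L_i\cO$
represent the functors $N\mapsto N_i$. So $\Gamma P$ is a projective
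generator for the factorizations over $S$, and
$\Hom(P,F)=\Hom(\Gamma P,\Gamma F)$ for all $F$. Thus $N$ is the cokernel
of $\Gamma\varphi$ for some $\varphi:P^m\to P^n$. Put $G=\cok\varphi$.
Then $fG=0$, and there is a map $N\to\Gamma G$ inducing
\begin{equation}\label{adj}
\Hom(G,F)\cong\Hom(N,\Gamma F)\qquad\mbox{for all }F.
\end{equation}
The map $N\to\Gamma G$ is onto, because the image of $\varphi$ has no
$H^1$. Its kernel has finite length, because $\pi$ is an isomorphism away
from the closed point. Hence $N\cong\Gamma G$.

(4) {\em Bounding the slopes.} Let $A$ be the largest exceptional
subobject of $G$. The quotient $G/A$ is killed by $f$, and local equations
of exceptional divisors act injectively on it. So $G/A\in\cB$. Further
$\Gamma A\subseteq N$ has finite length, so $\Gamma A=0$. Therefore $A$ is
pure, and its Harder--Narasimhan slopes are at most 0.

Suppose $A\ne0$, and let $A\to\bar A$ be the quotient onto the factor of
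least slope. Multiplication by the canonical section of $\cO(C)$ is zero
on $G/A$, so it maps $G$ into $A(C)$. The composite
$$G\to A(C)\to\bar A(C)$$
has a cokernel of finite length, because its restriction to $A$ is onto
away from $C\cap E$. Its image is an exceptional quotient of $P^n$. Both
image and cokernel therefore have $d\ge0$, and
$$0\le d(\bar A(C))=d(\bar A)+C\cdot[\bar A]
\le d(\bar A)+\beta\rho(\bar A).$$
So all slopes of $A$ lie in $[-\beta,0]$, independently of $N$.

(5) {\em The coresolution.} Let $A^0\subseteq A$ be the Harder--Narasimhan
factor of slope 0, or zero if there is none. Put $F=G/A^0$. By (4) we
have $F\in\cC$. From $\Gamma A^0=0$ and $d(A^0)=0$ we see that $A^0$ has
no cohomology, so $\Gamma F\cong N$. Moreover $\Hom(A^0,W)=0$. By
(\ref{adj}), every map $N\to\Gamma W$ thus comes from a map $F\to W$.

Take a sequence $0\to F\to W^0\to W^1\to0$ with $W^i\in\add W$ and
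property (*). Since $F$ is a quotient of $P^n$, the sequence
$$0\to N\to\Gamma W^0\to\Gamma W^1\to0$$
is exact. By the previous paragraph it has property (*) for $\Gamma W$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{curve}:}
First let $h$ be a unit or of order 1. We use induction on $\delta(f)$,
the colength of $S/(f)$ in its normalization. If $\delta(f)=0$, then
$S/(f)$ is a discrete valuation ring in which $h\ne0$. The Smith normal
form of $a$ splits every object of $\cL(f,h)$ into objects of rank one.
There are finitely many of these, one for each divisor of $h$ up to units,
so $\cL(f,h)$ is coresolved. If $\delta(f)>0$, one blow-up gives
$\delta(f_p)<\delta(f)$ for all $p$. We conclude by (\ref{local}) and
case (B) of Lemma \ref{descent}.

If $h$ is simple of order 2 or 3, the factors in (\ref{local}) are covered
by what we have just shown. Case (A) of Lemma \ref{descent} finishes the
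proof. \hfill$\diamond$
\medskip

\noindent{\bf (IV) The lower bound.}

\begin{Proposition}\label{lower}
Let $I\subset S$ be an $\m$-primary ideal with two generators which lies
in a critical ideal, and let $\Lambda=S/I$. Then
$\dim\stmod\Lambda\ge2$.
\end{Proposition}

\begin{proof}
Put $e=1$ if $I\subseteq\m^4$. Otherwise choose coordinates with
$I\subseteq(x,y^2)^3$ and put $e=2$. For $c\in k$ let
$J_c=(x-cy^e,y^{e+1})$. In both cases $I\subseteq J_c^2$. Let
$L=k[s,y]/(y^{e+1})$, with $x$ acting as $sy^e$. This is a
$\Lambda[s]$-module, free over $k[s]$, with $L/(s-c)L=S/J_c$.

Fix $G\in\md\Lambda$. We construct an object outside
$\langle G\rangle_2$.

(1) By (L4) for $\Lambda[s]$, the module
$\Ext^*_\Lambda(G,L)=\Ext^*_{\Lambda[s]}(G[s],L)$ is finitely generated
over $k[s,\xi_1,\xi_2]$. Its $k[s]$-torsion is therefore killed by one
nonzero polynomial. Choose $c$ which is not a root of this polynomial,
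and put $J=J_c$ and $U=S/J$. Then $s-c$ acts injectively, so
$\Ext^*(G,L)\to\Ext^*(G,U)$ is onto. This map factors through
$\Ext^*(G,L/(s-c)^2L)$. Hence the class $\alpha\in\Ext^1(U,U)$ of
$$0\to U\to L/(s-c)^2L\to U\to0$$
annihilates $\Ext^*(G,U)$. We have $\alpha\ne0$, since $x-cy^e$ does not
kill the middle term.

(2) Write the two generators of $I$ as combinations of the two generators
of $J$, with coefficients in $J$. Tate's resolution of $U$ over $\Lambda$
\cite{Tate} is the Koszul complex on the generators of $J$, with two
divided power variables of degree 2 adjoined to kill the cycles given by
these coefficients. Its differential has entries in $J$, and $\xi_1,\xi_2$
act by lowering the divided powers (see \cite{Eis}, Section 7). So
$\Ext^*(U,U)$ is a free graded $k[\xi_1,\xi_2]$-module. The element
$\alpha$ is nonzero of degree 1, and hence is part of a basis.

(3) Since $\Ext^*(G,U)$ is finitely generated and $k$ is infinite, some
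nonzero linear form $\xi$ in $\xi_1,\xi_2$ acts injectively on it in large
degrees. Form a triangle
$$V\stackrel{\theta}{\longrightarrow}U\stackrel{\xi}{\longrightarrow}
U[2]\longrightarrow V[1]$$
in $\stmod\Lambda$. Both $\theta$ and $\alpha$ are killed by
$\Hom(G,-[n])$ for $n\gg0$.

Let $\eta$ be a linear form independent of $\xi$, and let $n\ge1$. The map
$\Hom(V,(\alpha\theta)[2n])$ sends $\eta^n\cdot1_V$ to
$(\eta^n\alpha)\theta$. If this were zero, then $\eta^n\alpha$ would lie
in $\xi\Ext^{2n-1}(U,U)$, contrary to (2). So
$V\notin\langle G\rangle_2$ by (L3).
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:}
All four conditions hold for $\Lambda=k$, so let $\Lambda\ne k$. Being a
complete intersection, $\Lambda$ is selfinjective, and the kernel of any
surjection $S\to\Lambda$ has two generators.

Condition (a) implies (b) by (L1). If (b) holds, then $\Lambda$ has
embedding dimension at most 2 by (L2), and Proposition \ref{lower} gives
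(c). Lemma \ref{equations} shows that (c) implies (d). Conversely, an ideal
containing a simple element lies in no critical ideal.

It remains to deduce (a) from (c). Write $\Lambda=S/(f,h)$ as in Lemma
\ref{equations}. By Proposition \ref{curve}, some object $T$ coresolves
$\cL(f,h)$. For $N\in\cL(f,h)$ put $\cok N=N_0/aN_1$, which is a
$\Lambda$-module. Since $h$ acts injectively on $N_1$, the map $a$ is
injective. So $\cok$ preserves short exact sequences with terms in
$\cL(f,h)$. We show that $M=\cok T$ coresolves $\md\Lambda$.

Given $X\in\md\Lambda$, choose a surjection $N_0\to X$ from a finitely
generated free $S/(f)$-module. Let $a:N_1\to N_0$ be its kernel, and let
$b$ be multiplication by $h$. Then $N\in\cL(f,h)$ and $\cok N=X$. Any map
$X\to M$ lifts to a map $N_0\to T_0$ which carries $aN_1$ into $aT_1$. As
$a$ is injective, this defines a morphism $N\to T$. Applying $\cok$ to a
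coresolution of $N$ therefore gives an exact sequence
$0\to X\to M^0\to M^1\to0$ with $M^i\in\add M$ and property (*). Lemma
\ref{aus} now yields (a). \hfill$\diamond$
\medskip

\noindent{\bf Proof of Corollary \ref{cor}:}
The algebra has $k[x,y]/(x,y)^2$ as a factor algebra, so it is
representation-infinite and its representation dimension is at least 3. It
is at most 4 by \cite{BO}, Theorem 3.2.

Put $I=(x^m,y^n)$. If $m\ge4$, then $I\subseteq\m^4$. If $m=3$ and
$n\ge6$, then $I\subseteq(x,y^2)^3$. In these cases the value is 4, by
Proposition \ref{lower} and (L1). No critical ideal contains $x^2$. The
only one containing $x^3$ is $(x,y^2)^3$, and it does not contain $y^n$
for $n\le5$. So in the remaining cases Theorem \ref{main} gives the value
3. \hfill$\diamond$


\end{document}
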